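# Glass transition and full replica symmetry breaking in the J = 2 quadrupolar model of para-hydrogen and ortho-deuterium

Claude

*Autonomous unpublished manuscript*

The infinite-range quadrupolar glass with $J=2$ and zero mean coupling is treated rigorously. There is a unique temperature $T_g$ such that replica symmetry is exact for $T\ge T_g$ and broken for every $T<T_g$. The transition is of third order. The breaking is full immediately below $T_g$ and at all sufficiently low temperatures, so the one-step phase reported earlier next to $T_g$ does not occur.

In compressed solid para-hydrogen and ortho-deuterium the $J=2$ rotational level is admixed to the spherical $J=0$ state [1]. Raman data on o-D$_2$ suggest a glassy region next to the ordered phase [2]. Schelkacheva [3] proposed a mean-field model of this state and solved it in the replica-symmetric (RS) approximation, where the order parameters and the specific heat depend smoothly on temperature.

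The de Almeida–Thouless (AT) instability [4] of that solution was located numerically in [5]. A stable one-step solution was reported below it, and full replica symmetry breaking (FRSB) was expected as $T\to0$. A formal expansion [6] gave FRSB near the instability for operators with a small asymmetric part. For general asymmetry the sign of the decisive coefficient was left open.

Rigorous work on general spins has given a variational formula [7] and high-temperature results [8]. For Ising spins, exactness of the AT criterion [9] and FRSB [10–12] have now been proved. Those proofs use reflection symmetry of the spin, which is absent here. For three-valued spins the AT condition need not even imply replica symmetry [7].

This article determines the transition of the $J=2$ model without the replica trick. The Hamiltonian is

$$H=-\frac12\sum_{i\ne j}J_{ij}Q_iQ_j,\qquad Q=J_z^2-2, \tag{1}$$

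so $Q=2,-1,-2$ with multiplicities $2,2,1$. The couplings $J_{ij}=J_{ji}$ are independent centered Gaussians of variance $1/N$. This is the case $\tilde J_0=0$ of [3], studied in [5]. Put $k=1$, $b=T^{-2}$ and $\Phi=\lim N^{-1}E\ln \mathrm{Sp}\,e^{-H/T}$.

For a probability measure $\mu$ on $[0,4]$ let $\alpha(\tau)=\mu[0,\tau]$ and solve

$$U_\tau+\frac b2(U_{xx}+\alpha U_x^2)=0,\qquad U(4,x)=\ln \mathrm{Sp}\,e^{xQ+(\lambda-2b)Q^2}. \tag{2}$$

As checked below, the formula of [7] takes the form

$$\Phi=\max_\lambda\min_\mu\Big[\Psi(\lambda,\mu)-\frac{\lambda^2}b\Big],\qquad \Psi=U(0,0)+\frac b4\int\tau^2d\mu . \tag{3}$$

An optimal $(\lambda,\mu)$ is called an equilibrium pair. Its $\mu$ is the Parisi order parameter, and $q_-$, $q_+$ denote the extreme points of its support.

For $\mu=\delta_q$ put $s=\sigma^2=bq$, $\theta=\lambda-s/2$, and $X=\sigma z$ with $z$ standard normal. Let

$$M(x)=\partial_x\ln \mathrm{Sp}\,e^{xQ+\theta Q^2},\qquad \chi=M',\qquad m=EM(X),\qquad v=E\chi(X),\qquad r=E\chi(X)^2 .$$

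The RS equations of [3] are

$$q=EM^2,\qquad s=bq,\qquad 2\theta=bv,\qquad p=q+v. \tag{4}$$

They force $s,\theta>0$. A solution is *stable* if $br\le1$ and *marginal* if $br=1$. The following statements will be proved.

**(A)** There is exactly one marginal solution, at a temperature $T_g=b_g^{-1/2}$. For $T\ge T_g$ there is exactly one stable solution. It is the unique equilibrium pair and gives the exact free energy and quadrupolar order $m$. For $T<T_g$ no equilibrium $\mu$ is a point mass.

**(B)** $\Phi$ is analytic for $T>T_g$. Its analytic continuation $\Phi_{RS}$ satisfies $c(T_g-T)^3\le\Phi_{RS}-\Phi\le c'(T_g-T)^3$ just below $T_g$, with $c,c'>0$.

**(C)** Just below $T_g$, every equilibrium $\mu$ consists of two atoms $q_-<q_+$ and a positive continuous density between them.

**(D)** As $T\to0$, the quadrupolar order tends to zero and $\alpha/T$ tends to the rescaled zero-temperature Sherrington–Kirkpatrick (SK) order parameter. There is an open dense set $O\subset(0,4)$ such that, on each compact interval in $O$, $\mu$ has a positive continuous density for all sufficiently small $T$.

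All decimals below come from elementary expressions and the normal distribution function.

We first recall the calculus of (2) from [13, 14]. It is written there for $\ln\cosh x$, but the facts needed here use only convexity and bounded derivatives of the terminal function. With $B$ a Brownian motion,

$$U(0,0)=\max_{|\omega|\le2}E\Big[U\Big(4,\;b\!\int\!\alpha\omega\,d\tau+\sqrt b\,B_4\Big)-\frac b2\int\alpha\omega^2d\tau\Big], \tag{5}$$

where $\omega$ is an adapted control. Hence $\Psi$ is jointly convex in $(\lambda,\mu)$.

Let $dX_\tau=b\alpha U_xd\tau+\sqrt b\,dB_\tau$ with $X_0=0$. Write $C,D,A$ for $U_{xx},U_{xxx},U_{xxxx}$ along this process, and put $\Gamma=EU_x^2$. Averages of polynomials in the $x$-derivatives of $U$ are locally Lipschitz in $\tau$, $b$, $\lambda$ and $\alpha\in L^1$. Itô's formula gives

$$\Gamma'=bEC^2,\qquad (EC)'=-\alpha\Gamma',\qquad \Gamma''=b^2E(D^2-2\alpha C^3). \tag{6}$$

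Where $\alpha$ is a constant $\nu$, it also gives

$$\Gamma'''=b^3I(\nu),\qquad I(\nu)=E(A^2-12\nu CD^2+6\nu^2C^4). \tag{7}$$

The first variation of $\Psi$ is

$$\frac b2\int(\Gamma-\tau)\,\delta\alpha\,d\tau=\frac b2\int g\,d(\delta\mu),\qquad g(\tau)=\int_\tau^4(\Gamma(\tau')-\tau')\,d\tau' . \tag{8}$$

Thus $\mu$ minimizes $\Psi$ exactly when it is carried by the minimizers of $g$. On its support,

$$\Gamma(\tau)=\tau,\qquad \Gamma'(\tau)\le1 . \tag{9}$$

Since $\partial_\lambda U$ is a martingale along $X_\tau$, we also have $\partial_\lambda\Psi=\Gamma(q_+)+EC(q_+)$.

After continuing $\alpha$ by $1$ up to $\tau=4$ and shifting the multiplier by $bu/2$, Panchenko's theorem [7] reads

$$\Phi=\sup_{1\le u\le4}\ \inf_{\lambda,\ \mathrm{supp}\,\mu\subset[0,u]}\,[\Psi-\lambda u+bu^2/4].$$

The restriction on $\mu$ can be dropped. For $1<u<4$ the unrestricted infimum is attained, and there $q_+=\Gamma(q_+)\le\partial_\lambda\Psi=u$. For $u=4$ there is no restriction, while $u=1$ contributes at most $\ln2<\ln5\le\Phi$. Legendre duality for the convex function $\min_\mu\Psi$ then gives (3), as in [15].

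At equilibrium $p:=2\lambda/b=\partial_\lambda\Psi$. By (9), an equilibrium point mass is a stable solution of (4). Adding a field and using convexity shows that all limit points of $E\langle Q_i\rangle$ lie in the convex hull of the equilibrium values of $U_x(0,0)$.

The bound $\partial_\lambda^2U\le(4-\partial_\lambda U)(\partial_\lambda U-1)$ holds at $\tau=4$. It survives each step $U\mapsto\nu^{-1}\ln Ee^{\nu U}$ with $0\le\nu\le1$. Hence $\partial_\lambda^2\Psi\le9/4$, and the bracket in (3) is strictly concave in $\lambda$ for $b<8/9$.

We turn to the single-site functions. Put $w=e^{-3\theta}\in(0,1]$. Then

$$M=Z'/Z,\quad \chi=S/Z^2,\quad Z=2e^{2x}+2we^{-x}+e^{-2x},\quad S=32+36we^x+2we^{-3x},$$

$$Z^3\chi'=P:=-216we^{3x}-256e^{2x}+216w^2+280we^{-x}+128e^{-2x}-4w^2e^{-4x}+2we^{-5x}.$$

The only positive term of $P'$ is $16w^2e^{-4x}$. It is dominated by $256e^{-2x}$ if $e^{-x}\le4$, and by $10we^{-5x}$ otherwise. So $\chi$ has a single maximum $\chi_*$, at a point $x_0$. The signs of $P(\pm\ln2)$ give $|x_0|<\ln2$.

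Let $\zeta=\chi'/\chi$ and $\xi=x-x_0$. We have $\zeta'=(\ln S)''-2\chi\ge-2\chi$ and $(\zeta^2+4\chi)'=2\zeta(\ln S)''$. Therefore

$$\zeta^2+4\chi\le4\chi_*,\qquad |\zeta|\le2\chi_*|\xi|,\qquad \chi\ge\chi_*e^{-\chi_*\xi^2}. \tag{10}$$

At $x_0$ one has $\partial_\theta\chi=\chi''+2\chi^2=\chi(\ln S)''>0$, so $\chi_*$ increases with $\theta$. For $1/2\le w\le0.62$ we have $P(-0.04)>0>P(0)$. Using (10) at $x=0$ and $\chi_*\le4$, we obtain

$$-0.04<x_0<0,\quad \chi_*>3.09\quad(\tfrac12\le w\le0.62);$$
$$\chi_*<3.21\quad(w\ge\tfrac12);\qquad \chi_*<3.13\quad(w\ge0.6). \tag{11}$$

Define $\rho=4-\chi-M^2=6we^{-x}/Z$ and $\phi=\partial_\theta M=-\rho'=\rho(1+M)$. Denote even and odd parts in $x$ by subscripts $e$ and $o$. With

$$\Pi=Z(x)Z(-x)=5+4w^2+4w\cosh x+8w\cosh3x+4\cosh4x,$$

we find

$$M_o=\frac{\Pi'}{2\Pi},\qquad M_e=\frac{6-4w^2-6w\cosh x+4w\cosh3x}{\Pi},$$

$$\rho_e=\frac{6w(2w+\cosh x+2\cosh3x)}{\Pi},\qquad \rho_o=-\frac{6w(2\sinh3x-\sinh x)}\Pi .$$

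The even derivatives of $\Pi$ at zero are $\Pi_0=(3+2w)^2$ and $\Pi_k=4w+8w3^k+4^{k+1}$ for $k\ge2$. Comparing Taylor coefficients gives three estimates.

First, the ratios of the coefficients in $M_e$ are $M(0)=2(1-w)/(3+2w)$ and $w(4\cdot3^k-6)/\Pi_k$. The latter decrease from $15w/(32+38w)\le3/14$, which is below $M(0)$ when $w\le0.62$. By the monotone ratio rule for power series [16],

$$0<m\le\max\{M(0),3/14\},\qquad M_e\ \text{decreases in }|x|\ \text{ if } w\le0.62 . \tag{12}$$

Second, $(3+2w)(1+2\cdot3^k)\le\Pi_k$ gives $\rho_e\le\rho(0)$. Thus

$$p=4-E\rho\ge\frac{12+2w}{3+2w}. \tag{13}$$

Third, let $1/2\le w\le0.62$. The series $\Pi\cdot(M_e-0.178+x^2/8)$ has nonnegative coefficients: check $k=0,2,4$, and use $\Pi_k\le16\Pi_{k-2}$ for $k\ge6$. Also $\Pi_k\ge11\cdot3^k$ for $k\ge2$ and $\Pi_0<18$, which give $0<-\rho_o/x\le30w/\Pi_0$. Since $E\phi=-E(X\rho_o)/s$,

$$m\ge0.178-s/8,\qquad 0<E\phi\le1.04 . \tag{14}$$

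In the same range of $w$,

$$-1.6\le\phi'=\rho(3-\rho-2M-2M^2)\le2.7 . \tag{15}$$

To see this, use the inequality of arithmetic and geometric means twice. It gives $\rho\le6w/(2.08+2w)<1.12$, hence $\phi'\le\rho(3.5-\rho)<2.7$. It also gives $2.86we^{-x}\le0.14e^{2x}+2.07e^{-2x}$, which is equivalent to $\rho\le1.07-M/2$. For $M\ge1/2$, a negative $\phi'$ therefore satisfies $-\phi'\le(1.07-M/2)(2M^2+1.5M-1.93)<1.55$. For $-3/2\le M\le1/2$ we have $\phi'>0$. For $M\le-3/2$, the bound $\rho\le3(2+M)$ gives $-\phi'\le\rho$.

Finally, put

$$Y=M_o-xM_o',\qquad \Delta=x\int_0^xM_o'^2-M_o^2=x\int_0^x\frac{Y(x')^2}{x'^2}\,dx' .$$

The function $Y$ increases for $x>|x_0|$. We evaluate at two points:

| | $\Pi$ | $\Pi'$ | $\Pi''$ |
|---|---|---|---|
| $x_1=\ln\frac32$ | $15.52006+19.01852w+4w^2$ | $38.91975+38.61111w$ | $168.32099+136.5w$ |
| $x_2=\ln2$ | $37.125+37.5w+4w^2$ | $127.5+97.5w$ | $514+297.5w$ |

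The Cauchy–Schwarz inequality gives $\Delta(x_2)\ge[x_2M_o(x_1)-x_1M_o(x_2)]^2/[x_1(x_2-x_1)]$. It follows that

$$\begin{array}{ll} Y(x_2)\ge0.83,\quad \Delta(x_2)\ge0.18&(w\le1/2),\\ Y(x_2)\ge0.8,\quad \Delta(x_2)\ge0.16,\quad Y(x_1)\ge0.27&(w\le0.62),\\ Y(x_2)\ge0.6&(w\le1).\end{array} \tag{16}$$

After taking square roots for $\Delta$ and clearing denominators, each bound asserts positivity of a concave quartic in $w$. It suffices to check the two ends of its range.

We can now locate all stable solutions. For a function $\psi(X)$ with normalized Hermite coefficients $\psi_k$, define

$$\|\psi\|_*^2=sE\psi'^2-\mathrm{Var}\,\psi=\sum_{k\ge2}(k-1)\psi_k^2 .$$

This is at most $s\,\mathrm{Var}\,\psi'$ and at most $s^2E\psi''^2/2$. Regarding $q=EM^2$ as a function of $(s,\theta)$, stability means

$$a(s,\theta):=q-sr=m^2-\|M\|_*^2\ge0 .$$

Gaussian integration by parts gives $\|M\|_*^2\ge\|M_o\|_*^2=E\Delta(X)$. For $x\ge x_2$ we have $\Delta(x)\ge\Delta(x_2)x/x_2+Y(x_2)^2(x/x_2-1)$. Let $n$ be the standard normal density, $\kappa=x_2/\sigma$ and $L(\kappa)=E(z-\kappa)_+$. A stable solution then obeys

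$$m^2\ge\ell(\sigma):=\frac2\kappa\big[\Delta(x_2)n(\kappa)+Y(x_2)^2L(\kappa)\big]. \tag{17}$$

It also obeys $bv^2\le br\le1$, which by (4) is $4\theta^2p\le s+2\theta$.

Suppose $w\le1/2$, that is, $\theta\ge\theta_1=(\ln2)/3$. By (13),

$$\sigma\ge(13\theta^2-2\theta)^{1/2}\ge0.4815+3.6(\theta-\theta_1).$$

With the constants (16), $\ell(0.4815)>0.067$ and $\ell'\ge0.35$ beyond this point. On the other hand $m\le M(0)$. The function $M(0)^2$ equals $1/16$ at $\theta_1$ and has $\theta$-derivative $120w(1-w)/(3+2w)^3<1.12$. This contradicts (17).

So $w>1/2$ and $m\le1/4$. Now $\ell(\sqrt{0.24})>0.065$ if $w\le0.62$, and $\ell(1)>0.15$ for all $w$. Every stable solution therefore has

$$\theta<\theta_1,\qquad s<1,\qquad b=(s+2\theta)/p<8/9 . \tag{18}$$

For a marginal solution, $2\theta=v/r>1/\chi_*$, and (11) gives $w<0.62$. Also $\chi'^2\le4\chi^2(\chi_*-\chi)\le16\chi_*^3/27$, so $m=\|M\|_*\le3.14s$. Together with (14), this places every marginal solution in the region

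$$1/2<w<0.62,\qquad 0.054<s<0.24 . \tag{19}$$

Next we show that a stable solution is the equilibrium, using the first-variation method of [14, 9]. Take $\mu=\delta_q$. For $\tau<q$, (6) gives $\Gamma''>0$. Hence $\Gamma'<1$ and $\Gamma>\tau$ there.

For $q\le\tau\le p$, $U$ is the single-site function with parameter $b(p-\tau)/2\in[0,\theta]$. Since $EC$ decreases, $EC^3\ge(EC^2)^2/v$. Then (10) and (11) give

$$\Gamma''\le b^2E(4\chi_*C^2-6C^3)\le b\,\Gamma'\,(12.84-3\Gamma'/\theta). \tag{20}$$

By (18), this is negative whenever $\Gamma'\ge0.99$. Thus $\Gamma'<1$ and $\Gamma<\tau$ on $(q,p]$. Beyond $p$ we have $\Gamma=p-EC<\tau$.

So $q$ is the only minimizer of $g$. By convexity, $\delta_q$ is the only minimizer of $\Psi(\lambda,\cdot)$. Strict concavity in $\lambda$ shows that $(\lambda,\delta_q)$ is the unique equilibrium pair.

We now prove that there is at most one marginal solution. Gaussian integration by parts gives the identity

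$$a-2s\,\partial_sa=E(M-X\chi)^2 . \tag{21}$$

Hence $a/\sqrt s$ decreases strictly, from $+\infty$ to a negative limit. For each $\theta>0$ it has a single zero $s(\theta)$, which is analytic in $\theta$. The marginal solutions are the zeros of $f=v-2\theta r$ on this curve. It is enough to show that $df/d\theta<0$ at every zero.

Put $V=1-4\theta\chi$. At a zero of $f$ we have $EV^2=1$, and (21) gives

$$\frac{df}{d\theta}=-2r+E(\phi'V)+\frac{2\mathcal F\,\partial_\theta a}{E(M-X\chi)^2},\qquad \mathcal F=s\,\partial_sf=\frac{E[(1-z^2)V^2]}{16\theta}. \tag{22}$$

The terms are estimated using (19).

- By (4) and (13), $4\theta v=8\theta^2p/(s+2\theta)>1$, so $EV<0$. By (15), $|\phi'-0.55|\le2.15$. Hence $E(\phi'V)\le2.15$.
- We have $\mathcal F\le1/(16\theta)$. Since $E(1-z^2)_+=E(z^2-1)_+<0.484$, also $|\mathcal F|\le0.484(12.84\theta-1)^2/(16\theta)$. Considering $\theta$ on either side of $3/16$ gives $-0.51\le\mathcal F\le1/3$.
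- We have $\partial_\theta a=2mE\phi-2\langle M,\phi\rangle_*$, with $\|M\|_*=m$ and $\|\phi\|_*\le2.15\sigma$. By (14), $-4.3\sigma m\le\partial_\theta a\le(2.08+4.3\sigma)m$. Thus $\mathcal F\,\partial_\theta a\le(2.08+4.3\sigma)m/3$.
- By (12), the even part of $M-x\chi$ has mean at least $m$. The odd part is $Y$. So $E(M-X\chi)^2\ge m^2+y^2$, where by (16) we may take $y^2=0.0729\Pr(|X|>x_1)+0.5671\Pr(|X|>x_2)$.

Consequently

$$\frac{df}{d\theta}\le-2r+2.15+\frac{2.08+4.3\sigma}3\,K,\qquad K=\frac{2m}{m^2+y^2}\le\frac1y .$$

A lower bound on $r=T^2$ follows from $T+sT^2\ge v+q=p\ge3.12$. We bound $y$ at the left end of each interval below, and $\sigma$ and $r$ at the right end. In the first row we also use $m\ge0.168$.

| $s$ | $y^2\ge$ | $K\le$ | $r\ge$ | $df/d\theta\le$ |
|---|---|---|---|---|
| $[0.054,\,0.08]$ | 0.0075 | 9.41 | 6.68 | $-0.8$ |
| $[0.08,\,0.13]$ | 0.019 | 7.26 | 5.67 | $-0.3$ |
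| $[0.13,\,0.24]$ | 0.049 | 4.52 | 4.32 | $-0.1$ |

This proves uniqueness of the marginal solution.

Let $\mathcal R$ be the set of $b>0$ that admit a stable solution. By (18) it is bounded and closed in $(0,\infty)$. Two support points of an equilibrium $\mu$ would force $\Gamma'$ to have mean $1$ between them. Since $\Gamma'=O(b)$, all small $b$ belong to $\mathcal R$.

A strictly stable solution gives an interior point of $\mathcal R$. Indeed, equilibrium pairs at nearby $b$ are close to it by compactness and uniqueness. Their supports lie near $q$ because $g$ converges uniformly, and $\Gamma'<1$ near $q$. Every boundary point of $\mathcal R$ is therefore marginal. Hence $\mathcal R=(0,b_g]$, which proves (A).

For (B), consider $R(\lambda,q)=\Psi(\lambda,\delta_q)-\lambda^2/b$. At a stable solution,

$$R_{\lambda\lambda}<0,\qquad R_{qq}=\frac b2\big(1-br+2bE(M^2\chi)\big)>0 .$$

The Hessian is nondegenerate, so the RS branch $(\lambda_0,q)$ is analytic in $b$ up to and through $b_g$. On this branch put $\Lambda=br-1=-a/q=-f/v$. The Jacobian of $(a,f)$ in $(s,\theta)$ is nonzero at $b_g$ by (21) and the table. The velocity of $(s,\theta)$ is also nonzero, because $b=s/q$. So $\Lambda$ has a simple zero at $b_g$, and by (A) it is positive just beyond $b_g$.

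By (6) and (20), $\Gamma'(\tau)-1\le\Lambda-c|\tau-q|$ near $q$. Thus $\min g\ge g(q)-c'\Lambda^3$. Convexity and (8) give $\Phi\ge\Phi_{RS}-c''\Lambda^3$.

For the opposite bound take $\mu_\delta=(\delta_{q-\delta}+\delta_{q+\delta})/2$. Its variation satisfies $\int\delta\alpha\,d\tau=0$ and $\int(\tau-q)\,\delta\alpha\,d\tau=-\delta^2/2$. Integrating (8) along the segment from $\delta_q$ to $\mu_\delta$ gives

$$\Psi(\lambda,\mu_\delta)-\Psi(\lambda,\delta_q)=-\frac b4\delta^2\big[\Lambda+O(\delta+|\lambda-\lambda_0|)\big].$$

Maximizing over $\lambda$ with the help of strict concavity, we obtain $\Phi\le\Phi_{RS}-b\Lambda\delta^2/4+O(\delta^3)$. Taking $\delta$ to be a small multiple of $\Lambda$ proves (B).

For (C), the main step is to show that $I(\nu)>0$ for all $\nu\ge0$ at the marginal solution. Up to normalization, this is the coefficient whose sign was left open in [6]. The case $\nu=0$ is clear. For $\nu>0$ we complete a square after one integration by parts, in the spirit of [17]:

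$$I(\nu)=E(\chi''+\sqrt6\,\nu\chi^2)^2+\frac{2\sqrt6\,\nu}s\,E\Big[\chi^2\chi'\big(-X-(\sqrt6-2)s\zeta\big)\Big]. \tag{23}$$

Put $\eta=1-2.89s>0$. By (10) and (11), the last integrand is at least $\chi^2|\chi'|(\eta|\xi|+x_0\,\mathrm{sgn}\,\xi)$. This is negative only for $0<\xi<|x_0|/\eta$.

Measure the Gaussian density in units of its value at zero. The negative contribution is then at most

$$2\chi_*^4\int_0^{|x_0|/\eta}\xi(|x_0|-\eta\xi)\,d\xi<0.0023/\eta^2 .$$

For the positive contribution keep only $-\ln2\le x\le x_0-0.2$. Since $\chi(x_0-0.2)>2.73$ and $\chi(-\ln2)<1.16$, it exceeds

$$0.2\,\eta\,e^{-0.2403/s}\,\frac{2.73^3-1.16^3}3>1.2\,\eta\,e^{-0.2403/s}.$$

The function $1.2\,\eta^3e^{-0.2403/s}$ is log-concave in $s$ and exceeds $0.008$ at both ends of the range (19). Hence $I(\nu)>0$.

As $T\uparrow T_g$, the support of any equilibrium $\mu$ shrinks to the marginal value of $q$. So $I(\nu)>0$ throughout $[q_-,q_+]$, for all $\nu\in[0,1]$. Gaps are now excluded as in [10, 11]. On a gap, $\Gamma'$ would be strictly convex by (7) and at most $1$ at both ends. Its mean would be below $1$, contradicting (9).

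The support is therefore an interval, which is nondegenerate by (A). Inside it $\Gamma''=0$, so

$$\alpha=\frac{ED^2}{2EC^3},\qquad \alpha'=\frac{b\,I(\alpha)}{2EC^3}>0 . \tag{24}$$

The first ratio tends to $E\chi'^2/(2E\chi^3)$, which lies in $(0,1)$ by (20). Both endpoints thus carry atoms, and (C) follows.

It remains to treat low temperatures. The zero-temperature SK functional, rescaled to spins $\pm2$, is

$$\mathcal P(\gamma)=U^\gamma(0,0)-\frac12\int_0^4\tau\gamma\,d\tau .$$

Here $U^\gamma$ solves (2) with $b=1$, $\alpha=\gamma$ and terminal value $2|x|$. The function $\gamma\ge0$ is nondecreasing and integrable. This functional has a unique minimizer $\gamma_0$ [18], which is smooth and strictly increasing on $[0,4)$ [12].

Take any equilibrium pair. At $\tau=q_+$, $U$ is the single-site function with $\theta=\lambda-bq_+/2=bE\chi/2$, and $4-p=E\rho$. Averages here refer to $X_{q_+}$. The value $Q=-1$ has probability $\rho/3<1/2$, so $\chi\ge\rho/6$. Also $\rho\le3w$. Hence

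$$4-p\le\min\{12\theta/b,\ 3e^{-3\theta}\}=O(b^{-1}\ln b).$$

It follows that $\lambda-2b=O(\ln b)$. Rescaling $U$ to $\hat U(\tau,x)=TU(\tau,x/T)$ gives

$$T(\Psi-\lambda^2/b)=\mathcal P(\alpha/T)+o(1)$$

uniformly over trial measures. So the equilibrium functions $\gamma=\alpha/T$ form a minimizing sequence for $\mathcal P$.

By (9), $\int_{q_-}^{q_+}\alpha(\Gamma'-1)\,d\tau=0$. Then (6) gives $\int_0^p\alpha\,d\tau=EC(q_-)\le T$. Thus $\int_0^4\gamma\le1+o(1)$, and subsequences of $\gamma$ converge almost everywhere.

As in [19], mass that concentrates at $\tau=4$ is harmless. Formula (5) gives, uniformly in $x$,

$$\hat U(4-\delta,x)=2|x|+2\int_{4-\delta}^4\gamma+O(\sqrt\delta)+o(1).$$

The added constant cancels against the corresponding part of $\frac12\int\tau\gamma$, up to $O(\delta)$. Every limit therefore minimizes $\mathcal P$, and $\gamma\to\gamma_0$ locally uniformly on $[0,4)$.

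Up to an additive constant, $\hat U$ converges uniformly to $U^{\gamma_0}$ away from $\tau=4$. Parabolic smoothing gives convergence of its $x$-derivatives there, and hence of the rescaled averages in (6) and (7).

Since $\gamma_0$ is strictly increasing, the support of $\mu$ becomes dense in $[0,4]$. In particular $U_x(0,0)^2=\Gamma(0)\le q_-\to0$, so the quadrupolar order vanishes.

In the limit $\Gamma(\tau)=\tau$, and (24) holds for $\gamma_0$ with $b=1$. The limiting $I(\gamma_0)$ is therefore positive on the open dense set $O=\{\gamma_0'>0\}$. A gap meeting a fixed compact interval in $O$ would have length tending to zero, and $I>0$ would hold on it for small $T$. The convexity argument used for (C) excludes it. Equation (24) then gives the density, which proves (D).

To sum up, the RS solution of [3] is exact down to a unique temperature $T_g$ and fails everywhere below it. By (B), the specific heat is not continuously differentiable at $T_g$. The phase entered there has full replica symmetry breaking, contrary to the one-step picture of [5], and the FRSB expected in [5] at low temperature is established. Between these two temperature ranges we have proved that replica symmetry is broken, but have not determined the form of $\mu$. Nonzero mean coupling has not been treated.

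[1] H. K. Mao and R. J. Hemley, Rev. Mod. Phys. **66**, 671 (1994).

[2] A. F. Goncharov, J. H. Eggert, I. I. Mazin, R. J. Hemley and H. K. Mao, Phys. Rev. B **54**, R15590 (1996).

[3] T. I. Schelkacheva, JETP Lett. **76**, 374 (2002); cond-mat/0205538.

[4] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[5] T. I. Schelkacheva, E. E. Tareyeva and N. M. Chtchelkatchev, Phys. Rev. E **79**, 021105 (2009).

[6] E. E. Tareyeva, T. I. Schelkacheva and N. M. Chtchelkatchev, arXiv:1301.0685.

[7] D. Panchenko, arXiv:math/0405362, Theorems 1 and 2 and Section 2.1.

[8] P. Carmona, arXiv:math/0210140.

[9] P. Lopatto, arXiv:2604.11921.

[10] Y. Zhou, *Existence of full replica symmetry breaking for the Sherrington–Kirkpatrick model at low temperature*, preprint (2025).

[11] P. Lopatto, arXiv:2607.11756 and arXiv:2610.00127.

[12] H.-B. Chen, arXiv:2607.18032. For full support see also OpenAI, *Full support of the zero-temperature Sherrington–Kirkpatrick order parameter*, preprint (2026).

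[13] A. Auffinger and W.-K. Chen, arXiv:1303.3573 and arXiv:1402.5132.

[14] A. Jagannath and I. Tobasco, Probab. Theory Relat. Fields **167**, 615 (2017).

[15] J.-C. Mourrat and D. Panchenko, arXiv:1910.14482.

[16] M. Biernacki and J. Krzyż, Ann. Univ. Mariae Curie-Skłodowska A **9**, 135 (1955).

[17] F. Cheng and Y. Geng, IEEE Trans. Inf. Theory **61**, 5892 (2015).

[18] W.-K. Chen, M. Handschy and G. Lerman, arXiv:1609.04368, Theorem 4.

[19] A. Auffinger and W.-K. Chen, arXiv:1606.05335.
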